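\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\V{\mathbf{V}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Err{\mathcal{E}}
\def\eps{\varepsilon}
\def\Law{\textnormal{Law}}
\def\re{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the exact rate of chaos in a thermostated Kac model with rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

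\begin{document}
\maketitle

\begin{abstract}
We study Kac's 1D particle system with a Maxwellian thermostat followed by a rescaling of all velocities, a model due to Cortez and Tossounian. Assuming only finite energy, we show that the uniform-in-time error of the empirical measure, in expected squared $2$-Wasserstein distance, is bounded above and below by constant multiples of the error of $N$ independent samples from the solution of the kinetic equation. This holds for the averaged rescaling, where the known rate was at best $N^{-1/3}$, and for the exact energy-preserving rescaling, where propagation of chaos was open. A moment of order $r\le r_*$, where $r_*$ is the tail exponent of the equilibrium, gives the rate $N^{-(1-2/r)}$ at positive times. In equilibrium the error has exact order $N^{-(1-2/r_*)}$ if the thermostat is colder than the gas, and $N^{-1}\log\log N$ otherwise.
\end{abstract}

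\section{Introduction}

\subsection{Kac's model with thermostat and rescaling}
Kac \cite{kac} proposed a random caricature of a homogeneous gas in which $N$ particles, with velocities $\mathbf v\in\RR^N$, exchange energy in pairs. Each unordered pair collides at rate $2\lambda/(N-1)$, and its velocity vector is then rotated by a uniform angle. Following Hauray \cite{hauray}, we use the rule
\begin{equation}\label{eq:polar}
(v_i,v_j)\mapsto\sqrt{v_i^2+v_j^2}\,(\cos\theta,\sin\theta),\qquad\theta\text{ uniform on }[0,2\pi),
\end{equation}
which gives the same process in law. Kac showed that if the particles are asymptotically independent at time $0$, as $N\to\infty$, then they remain so. This is called \emph{propagation of chaos}.

Bonetto, Loss and Vaidyanathan \cite{blv} coupled this system to a heat bath. Cortez and Tossounian \cite{ct} added a global mechanism that holds the energy per particle at a given level $E$. In their model each velocity $v_i$ is replaced, at rate $\mu$, by a sample $w$ of the centered Gaussian law $\gamma$ with variance $T$. The whole vector is then multiplied by
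\[
\alpha_N(v_i,w)=\sqrt{\frac{NE}{NE-v_i^2+w^2}}\qquad\text{or by}\qquad\beta_N(w)=\sqrt{\frac{NE}{NE-E+w^2}}.
\]
We speak of the \emph{exact} and the \emph{averaged} system, respectively. We denote either one by $\V_t=(V_t^1,\dots,V_t^N)$, and its law by $f_t^N$. Put $\|\mathbf v\|^2=\frac1N\sum_iv_i^2$. The exact system preserves the identity $\|\V_t\|^2=E$. The averaged system preserves only $\EE\|\V_t\|^2=E$, see \cite[Lemma 16]{ct}. The kinetic equation attached to both is
\begin{equation}\label{eq:PDE}
\partial_tf_t=2\lambda(B_2[f_t,f_t]-f_t)+\mu(\gamma-f_t)-A\,\partial_v(vf_t),\qquad A=\mu\frac{E-T}{2E},
\end{equation}
where $B_2[f,f]$ is the law of $\sqrt{Z^2+Z'^2}\cos\theta$ for independent $Z,Z'\sim f$ and uniform $\theta$.

By \cite[Theorems 1 and 5]{ct}, equation \eqref{eq:PDE} is well posed and preserves the condition $\int v^2f_t(dv)=E$. Its solutions of finite energy converge in $2$-Wasserstein distance to a stationary even density $f_\infty$ of energy $E$. Let
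\[
\kappa=\frac{\mu T}E=\mu-2A,\qquad D=2\lambda+\mu,\qquad c_r=\int_0^{2\pi}|\cos\theta|^r\frac{d\theta}{2\pi},\qquad\chi(r)=D-4\lambda c_r-rA.
\]
The function $\chi$ is concave and $\chi(2)=\kappa>0$. If $E>T$, it has a unique zero $r_*\in(2,\infty)$. If $E\le T$, it is positive on $[2,\infty)$ and we set $r_*=\infty$. The moment of order $r>2$ of $f_\infty$ is finite exactly when $r<r_*$ \cite[Theorem 1]{ct}.

\subsection{Known rates of chaos}
Let $W_2$ be the $2$-Wasserstein distance, taken on $\RR^N$ with respect to the normalized norm $\|\cdot\|$, and write $\bar{\mathbf v}=\frac1N\sum_i\delta_{v_i}$. We are interested in
\[
\Delta_N(t)=\EE W_2^2(\bar\V_t,f_t),\qquad\text{given}\qquad d_N=W_2^2(f_0^N,f_0^{\otimes N}).
\]
The benchmark is the error of independent sampling,
\[
\eps_N(f)=\EE W_2^2(\bar\Y,f),\qquad\Y\sim f^{\otimes N},
\]
which is $O(N^{-1/2})$ when $f$ has a moment of order greater than $4$ \cite{fg}.

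For the averaged system, and $f_0$ with a moment of order $r\in(2,r_*)$, \cite[Theorem 2]{ct} gives
\begin{equation}\label{eq:old}
\Delta_N(t)\le4e^{-\kappa t}d_N+C\begin{cases}N^{-1/3},&r>4,\\N^{-1/3}(\log N)^{2/3},&r=4,\\N^{-\frac{r-2}{2(r-1)}},&2<r<4.\end{cases}
\end{equation}
The proof uses the coupling of Cortez and Fontbona \cite{cf}. That coupling produces dependent copies of the limit process, and decoupling them costs a power of $N$. The exponent $1/3$ arises in the same way for Kac's original model \cite{cortez} and for the thermostat without rescaling \cite{ct0}. For the related Kac system for Maxwell molecules, Liu \cite{liu} recently obtained every exponent below $1/2$, on bounded time intervals and for smooth data with Gaussian tails. Propagation of chaos for the exact system is left open in \cite{ct}. The obstacle is that $\alpha_N$ is unbounded when one particle carries most of the energy. We know of no later work that improves \eqref{eq:old} or treats the exact system.

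\subsection{Main results}
Throughout, $\lambda,\mu,E,T>0$ and $N\ge3$, and $f_0$ is a probability measure with $\int v^2f_0(dv)=E$, as in the proof of \eqref{eq:old}. The vector $\V_0$ is exchangeable, with $\|\V_0\|^2=E$ for the exact system and $\EE\|\V_0\|^2=E$ for the averaged one. Unless stated otherwise, the constants $c,C\in(0,\infty)$ depend only on $\lambda,\mu,E,T$.

We call the initial data \emph{standard} if, for $\Y\sim f_0^{\otimes N}$, we have $\V_0=\Y$ in the averaged case and $\V_0=\sqrt E\,\Y/\|\Y\|$ in the exact case. In the exact case we take $\V_0=(\sqrt E,\dots,\sqrt E)$ when $\Y=0$. Such rescaled product measures are studied in \cite{ct,ct2}. Finally, put
\[
\Err_N(t)=\eps_N(f_t)+\int_0^te^{-\kappa(t-s)/2}\eps_N(f_s)\,ds+\frac1N.
\]

\begin{thm}[propagation of chaos at the sampling rate]\label{thm:main}
The following hold for both the exact and the averaged system.
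\begin{enumerate}
\item For all $t\ge0$,
\[
\Delta_N(t)+W_2^2(f_t^N,f_t^{\otimes N})\le Ce^{-\kappa t}d_N+C\Err_N(t).
\]
\item For every $t_*>0$ there is $c>0$, depending also on $t_*$, such that $\Delta_N(t)\ge c\,\eps_N(f_t)$ for all $t\ge t_*$.
\item For standard initial data,
\[
c\,\sup_{t\ge0}\eps_N(f_t)\le\sup_{t\ge0}\Delta_N(t)\le C\sup_{t\ge0}\eps_N(f_t),
\]
and these quantities tend to $0$ as $N\to\infty$.
\end{enumerate}
\end{thm}

No moment beyond the energy is assumed, and the constants do not depend on $f_0$. The problem is thus reduced to one about independent samples from $f_t$, which leads to the next two results.

\begin{thm}[explicit rates]\label{thm:rates}
Let $r\in(2,\infty)$ with $r\le r_*$, and assume $\int|v|^rf_0(dv)<\infty$. For both systems, with $C$ depending also on $r$ and on this moment, we have
\begin{equation}\label{eq:rate1}
\Delta_N(t)\le Ce^{-\kappa t}d_N+C\eta_N\quad\text{for }t\ge0,\qquad
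\eta_N:=\begin{cases}N^{-1/2},&r>4,\\N^{-1/2}(\log N)^{1/2},&r=4,\\N^{-(1-2/r)},&2<r<4,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:rate2}
\Delta_N(t)\le Ce^{-\kappa t}d_N+C\,(N\min\{t,1\})^{-(1-2/r)}\quad\text{for }t>0.
\end{equation}
\end{thm}

Every exponent in \eqref{eq:old} is improved, and the critical order $r=r_*$ is now allowed. The new powers of $N$ are optimal, see Remark \ref{rmk:sharp}. For $r>4$, the rate \eqref{eq:rate2} at positive times is faster than $N^{-1/2}$, even if $f_0$ is atomic.

\begin{thm}[exact order in equilibrium]\label{thm:eq}
Let
\[
\rho_N=\begin{cases}N^{-(1-2/r_*)},&E>T,\\N^{-1}\log\log N,&E\le T.\end{cases}
\]
For both systems and all initial data,
\[
c\rho_N\le\liminf_{t\to\infty}\Delta_N(t)\le\limsup_{t\to\infty}\Delta_N(t)\le C\rho_N.
\]
In particular, $c\rho_N\le\EE W_2^2(\bar\V_0,f_\infty)\le C\rho_N$ whenever the law of $\V_0$ is stationary.
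\end{thm}

\subsection{Plan of the paper}
The main idea is to avoid decoupling. If the particles are split into two classes, and only particles of different classes collide, then the coupling of \cite{cf} gives exactly independent processes within each class. Over a short time the true collision graph is nearly a forest. Up to an error of order $1/N$, its law is bounded by a constant times the law of such a bipartite graph. This step is in the spirit of the contiguity between planted and unplanted sparse random graphs, see \cite{mns}. The factor $\alpha_N$ is handled by comparing moduli of velocities first, because its singular part then has a favorable sign.

Section \ref{sec:PDE} estimates $\eps_N(f_t)$. Section \ref{sec:ps} treats the particle systems and proves the three theorems. The Conclusion lists what remains open, and the Appendix proves three lemmas on empirical measures.

\section{Analysis of the nonlinear equation}\label{sec:PDE}

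\subsection{Empirical measures}
All laws below have a finite second moment. Recall that $W_2^2$ is jointly convex, and that on $\RR$ the distance $W_2$ is the $L^2$ distance between quantile functions. Coupling two samples term by term gives
\begin{equation}\label{eq:lip}
|\eps_N(f)^{1/2}-\eps_N(g)^{1/2}|\le2W_2(f,g).
\end{equation}
In particular $t\mapsto\eps_N(f_t)$ is continuous and tends to $\eps_N(f_\infty)$. Two exchangeable vectors can be coupled by sorting both and applying one uniform permutation. Together with $W_2(\bar{\mathbf x},\bar{\mathbf y})\le\|\mathbf x-\mathbf y\|$, this gives, for exchangeable $\X$ (compare \cite{hm}),
\begin{equation}\label{eq:exch}
\big|W_2(\Law(\X),f^{\otimes N})-(\EE W_2^2(\bar\X,f))^{1/2}\big|\le\eps_N(f)^{1/2}.
\end{equation}
Let $q$ be the non-increasing quantile function of $f$. That of an empirical measure is constant on $(0,1/N)$, so
\begin{equation}\label{eq:quant}
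\eps_N(f)\ge\frac1{16N}\Big(q\big(\tfrac1{4N}\big)-q\big(\tfrac1{2N}\big)\Big)^2.
\end{equation}
We also use a bound of Bobkov and Ledoux \cite[Theorem 5.1]{bl}. If $f$ has distribution function $F$, and its absolutely continuous part has density $p$, then, with $0/0=0$,
\begin{equation}\label{eq:BL}
\eps_N(f)\le\frac{2J_2(f)}{N+1},\qquad J_2(f):=\int_\RR\frac{F(x)(1-F(x))}{p(x)}\,dx.
\end{equation}
The next three lemmas are proved in the Appendix.

\begin{lem}[halving the sample]\label{lem:half}
$\eps_{\lfloor N/2\rfloor}(f)\le36\,\eps_N(f)$.
\end{lem}

Let $\psi(v)=\min\{v^2,v^4/N\}$. Since $\sqrt\psi$ is even and $2$-Lipschitz,
\begin{equation}\label{eq:psi}
\psi(v)\le2\psi(x)+8(|v|-|x|)^2.
\end{equation}

\begin{lem}[energy of a sample]\label{lem:energy}
If $\int v^2f(dv)=E$ and $\Y\sim f^{\otimes N}$, then
\[
c\int\psi\,df-\frac CN\le\EE(\|\Y\|-\sqrt E)^2\le\min\Big\{\eps_N(f),\;C\int\psi\,df\Big\}.
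\]
\end{lem}

\begin{lem}[independent variables with different laws]\label{lem:indep}
Let $Y^1,\dots,Y^N$ be independent, and put $p_i(x)=\PP(Y^i>x)$ and $k(x)=\sum_ip_i(x)$. Suppose that for some $\delta\in(0,1]$,
\begin{equation}\label{eq:nondeg}
\sum_ip_i(x)(1-p_i(x))\ge\delta\min\{k(x),N-k(x)\}\qquad\forall x\in\RR.
\end{equation}
Then $\EE W_2^2(\bar\Y,f)\ge c\,\eps_N(f)$ for every $f$, where $c>0$ depends only on $\delta$. Moreover, if $0$ is a median of $\nu=\frac1N\sum_i\Law(Y^i)$, then
\begin{equation}\label{eq:double}
N\,\EE W_2^2(\bar\Y,\nu)\ge2\iint_{0<x<y}\Big[\frac\delta4\min\{k(y),\sqrt{k(y)}\}-(k(x)-k(y))\Big]_+dx\,dy.
\end{equation}
\end{lem}

\subsection{The Boltzmann process and its tails}
The \emph{Boltzmann process} $Z_t$ starts with law $f_0$ and follows $\dot Z=AZ$ between jumps. At rate $\mu$ it is replaced by a sample of $\gamma$. At rate $2\lambda$ it jumps to $\sqrt{Z^2+z^2}\cos\theta$, with independent $z\sim f_t$ and uniform $\theta$. The jump to $Z\cos\theta-z\sin\theta$ has the same law, so $\Law(Z_t)=f_t$ by \cite[Section 2.2]{ct}. If each partner $z$ is realized recursively as an independent copy of the process, then $Z_t$ becomes a function of a finite tree, as in \cite{mckean}. The leaves are initial velocities and thermostat samples. Their number is dominated by a Yule process of rate $2\lambda$, so it has all moments.

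For complex $z$ with $\re z\ge2$, let $\Gamma_z(a,b)=(a^2+b^2)^{z/2}-|a|^z-|b|^z$. The mean value inequality gives, locally uniformly in $z$,
\begin{equation}\label{eq:Gamma}
|\Gamma_z(a,b)|\le C_z\big(|a|^{\re z-1}|b|+|b|^{\re z-1}|a|\big).
\end{equation}
Power tails like the following are typical of fixed points of smoothing transforms, see \cite{jo}. We give a direct proof.

\begin{lem}[tail of the equilibrium]\label{lem:pareto}
If $E>T$, then $x^{r_*}f_\infty(|v|>x)$ has a limit in $(0,\infty)$ as $x\to\infty$.
\end{lem}

\begin{proof}
Let $Z,Z'\sim f_\infty$ be independent and $M(z)=\EE|Z|^z$. Condition the stationary Boltzmann process on its last jump. This shows that $f_\infty$ is the law of $e^{A\sigma}Y$, where $\sigma$ is exponential with rate $D$ and $Y$ is independent with law $(2\lambda B_2[f_\infty,f_\infty]+\mu\gamma)/D$. As $r_*A<D$, we obtain
\[
\chi(z)M(z)=\mu\int|w|^z\gamma(dw)+2\lambda c_z\,\EE\Gamma_z(Z,Z'),\qquad2<\re z<r_*.
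\]
By \eqref{eq:Gamma}, the right side is analytic for $2<\re z<r_*+1$, and it is positive at $r_*$. By concavity, $\chi'(r_*)<0$. At any other point of the line $\re z=r_*$ we have $|D-zA|>D-r_*A=4\lambda c_{r_*}\ge|4\lambda c_z|$, so $\chi(z)\ne0$.

Let $U(x)=\EE[|Z|^{r_*+1};1<|Z|\le x]$, a non-decreasing function. The integral $\int_1^\infty x^{-s}dU(x)$ converges for $\re s>1$. Near the line $\re s=1$ it differs from $M(r_*+1-s)$ by an analytic function. Hence it extends analytically across this line, except for a simple pole at $s=1$ with some residue $a>0$. Under these conditions the Wiener--Ikehara theorem \cite[Chapter III]{korevaar} gives $U(x)\sim ax$. Integrating by parts, $\PP(|Z|>x)=\int_x^\infty y^{-r_*-1}dU(y)\sim ax^{-r_*}/r_*$.
\end{proof}

In the next two lemmas, the assumptions and constants are those of Theorem \ref{thm:rates}.

\begin{lem}[propagation of tails]\label{lem:tails}
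We have $f_t(|v|>x)\le Cx^{-r}$ for all $t\ge0$ and $x>0$, and $\int|v|^rf_t(dv)\le C$ for $t\le1$.
\end{lem}

\begin{proof}
Squared velocities evolve linearly along the tree. Thus $Z_t^2$ is a combination of the squared leaves, with coefficients in $[0,e^{2|A|t}]$ that are independent of the values of the leaves. This bounds the $r$th moment on bounded time intervals.

Write $Z_t^2=Y_t^2+\tilde Y_t^2$ with $Y_t,\tilde Y_t\ge0$, where $Y_t^2$ collects the initial velocities and $\tilde Y_t^2$ the thermostat samples. The law of $\tilde Y_t$ does not depend on $f_0$. Taking $f_\infty$ as initial law shows that $\PP(\tilde Y_t>x)\le f_\infty(|v|>x)\le Cx^{-r}$; here Lemma \ref{lem:pareto} is used if $r=r_*$.

The variable $Y_t$ is obtained from $|Z_t|$ by setting all thermostat samples to $0$. Hence $\EE Y_t^2=Ee^{-\kappa t}$, and $u(t)=\EE Y_t^r$ satisfies
\[
u'=-\chi(r)u+2\lambda c_r\,\EE\Gamma_r(Y_t,Y_t')\le Ce^{-\kappa t/2}u^{1-1/r},
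\]
where $Y_t'$ is an independent copy of $Y_t$. We used $\chi(r)\ge0$ and \eqref{eq:Gamma}. So $u^{1/r}$ is bounded, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The sampling error}
Collisions fill the gaps in the support of $f_0$. This is why sampling is more accurate at positive times.

\begin{lem}\label{lem:epst}
We have $\eps_N(f_t)\le C(N\min\{t,1\})^{-(1-2/r)}$ for $t>0$, and $\eps_N(f_t)\le C\eta_N$ for $t\ge0$.
\end{lem}

\begin{proof}
Let $\Omega$ be the event that $Z$ jumps in $[0,t]$. On $\Omega$ we can write $Z_t=R\cos\theta$, with $R\ge0$ and an independent uniform $\theta$. Indeed, both a collision and a Gaussian sample have this form. Put $H(x)=\PP(\Omega,R\ge x)$. As $\PP(|\cos\theta|>1/2)=2/3$, Lemma \ref{lem:tails} gives $H(x)\le Cx^{-r}$. Off $\Omega$ we have $Z_t=e^{At}Z_0$. With probability $2\lambda te^{-Dt}$, independently of $Z_0$, the only jump is one collision, and then $R\ge e^{At}|Z_0|$. Hence
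\[
\PP(\Omega^c,|Z_t|\ge x)\le H(x)/(2\lambda t).
\]
Fix $L>0$. Replace $R$ by $\min\{R,L\}$ on $\Omega$, and project $Z_t$ onto $[-L,L]$ off $\Omega$. The resulting law $g$ satisfies $W_2^2(f_t,g)\le CL^{2-r}$. For $0<|x|<L$ we have $g(|v|\ge|x|)\le(1+\frac1{2\lambda t})H(|x|)$. The absolutely continuous part of $g$ has density at least $H(|x|)/(\pi L)$ at almost every such $x$. So $J_2(g)\le2\pi L^2(1+\frac1{2\lambda t})$. By \eqref{eq:lip} and \eqref{eq:BL},
\[
\eps_N(f_t)\le CL^{2-r}+\frac{CL^2}{N\min\{t,1\}}.
\]
The choice $L^r=N\min\{t,1\}$ proves the first claim, and also the second one for $t\ge1$.

For $t\le1$ we show that every law $f$ with a bounded $r$th moment satisfies
\begin{equation}\label{eq:general}
\eps_N(f)\le C\eta_N.
\end{equation}
For $r\ne4$ this is in \cite{fg}. The inequality $(a-b)^2\le2\big|a|a|-b|b|\big|$ bounds $W_2^2$ by $4\int|x||F-G|\,dx$, where $F,G$ are the two distribution functions. With $K(x)=f(|v|>x)$ and $L=N^{1/r}$, it follows that
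\[
\eps_N(f)\le\frac C{\sqrt N}\int_0^Lx\sqrt{K(x)}\,dx+C\int_L^\infty xK(x)\,dx\le\frac C{\sqrt N}\Big(1+\int_1^Lx^{3-r}dx\Big)^{1/2}+CL^{2-r},
\]
by Cauchy--Schwarz and $\int_0^\infty x^{r-1}K\,dx\le C$. This gives \eqref{eq:general}.
\end{proof}

\begin{lem}\label{lem:epsinf}
$c\rho_N\le\eps_N(f_\infty)\le C\rho_N$.
\end{lem}

\begin{proof}
It suffices to consider large $N$. Let $E>T$. The first part of the previous proof used only the tail bound, so it applies to $f_t\equiv f_\infty$ with $r=r_*$. The lower bound follows from \eqref{eq:quant}, because $q(u)\sim cu^{-1/r_*}$ as $u\to0$ by Lemma \ref{lem:pareto}.

Let $E\le T$; the Gaussian case $E=T$ is in \cite{bl}. Start \eqref{eq:PDE} from $\gamma$, and use the tree with the rule $Z\cos\theta-z\sin\theta$. Given the tree and the angles, $Z_t$ is a centered Gaussian, with variance at most $T$ because $A\le0$. Letting $t\to\infty$, we see that $f_\infty$ is a mixture of centered Gaussians with a random variance $S\in(0,T]$, where $\EE S=E$. For $H(x)=f_\infty((x,\infty))$, the usual Gaussian tail estimates give
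\[
ce^{-x^2/E}\le H(x)\le e^{-x^2/(2T)},\qquad\frac{H(x)}{f_\infty(x)}\le\frac C{1+x}\quad(x>0),\qquad\frac{f_\infty(x)}{H(x)}\le Cx\quad(x\ge1).
\]
The first bound uses $\PP(S\ge E)>0$. The last one holds for each component with $S\ge E/4$, and the other components have density at most $Ce^{-x^2/E}\le CH(x)$ on $[1,\infty)$.

Project $f_\infty$ onto $[-L,L]$ with $L=\sqrt{2T\log N}$. This costs at most $C/N$ in $W_2^2$, and the new law has $J_2\le C\log(1+L)$. The upper bound follows from \eqref{eq:lip} and \eqref{eq:BL}.

For the lower bound, apply \eqref{eq:double} to an i.i.d.\ sample, with $\delta=1/2$ and $k=NH$. If $2\le y\le(\frac E2\log N)^{1/2}$, then $k(y)\ge1$. If also $0<y-x\le c'/(y\sqrt{k(y)})$ with $c'$ small, then
\[
k(x)-k(y)\le k(y)(e^{Cy(y-x)}-1)\le\sqrt{k(y)}/16.
\]
So $N\eps_N(f_\infty)$ is at least $c\int dy/y$ over this range of $y$, which has order $\log\log N$.
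\end{proof}

\section{Particle system}\label{sec:ps}

\subsection{A system with deterministic rescaling}
Let $\X_t\in\RR^N$ undergo the collisions \eqref{eq:polar} and the thermostat replacements with no rescaling, and follow $\dot\X=A\X$ between jumps. If $\EE\|\X_0\|^2=E$, then $\EE\|\X_t\|^2=E$ for all $t$. For two copies driven by the same randomness, collisions do not increase the distance, and a replacement cancels one coordinate of the difference. Since $2A-\mu=-\kappa$,
\begin{equation}\label{eq:contr}
\EE\|\X_t-\X_t'\|^2\le e^{-\kappa t}\,\EE\|\X_0-\X_0'\|^2.
\end{equation}

Let $n=\lfloor N/2\rfloor$. The \emph{bipartite system} $\X^b$ is defined like $\X$, except for the collision rates. It has $n$ red and $n$ blue particles. Each red--blue pair collides at rate $2\lambda/n$, and no other pair collides. If $N$ is odd, one particle has no color. Fix $\tau=1/(200\lambda)$.

\begin{lem}[bipartite system]\label{lem:bip}
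If $\X_0^b\sim f_0^{\otimes N}$ and $t\le\tau$, then
\[
\EE W_2^2(\bar\X_t^b,f_t)\le C\Big(\eps_N(f_t)+\int_0^t\eps_N(f_s)\,ds+\frac1N\Big).
\]
\end{lem}

\begin{proof}
We use the coupling of \cite{cf} between the two classes, and drop the superscript $b$. Let $Q_s$ be the non-decreasing quantile function of $f_s$. For each colored particle, let $Z^i$ start at $X_0^i$, with the same drift and the same thermostat replacements as $X^i$. Suppose that a red particle $i$ and a blue particle $j$ collide at time $s$ with angle $\theta$. Let $k_i,k_j\in\{1,\dots,n\}$ be the ranks of $Z^i_{s-}$ and $Z^j_{s-}$ in their own classes, with ties broken by index. Draw an independent uniform $U\in(0,1)$ and set
\[
Z_s^i=\Big((Z^i_{s-})^2+Q_s\big(\tfrac{k_j-U}n\big)^2\Big)^{1/2}\cos\theta,\qquad
Z_s^j=\Big((Z^j_{s-})^2+Q_s\big(\tfrac{k_i-U}n\big)^2\Big)^{1/2}\sin\theta.
\]
The map $j\mapsto k_j$ is a bijection determined by the past. So the marks $(i,k_j,U,\theta)$ of successive collisions are i.i.d.\ with independent uniform components. They are also independent of the collision times, the thermostats and the initial data. The red processes $Z^i$ are driven by these objects alone. They are therefore \emph{independent} Boltzmann processes. The same is true of the blue ones.

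Let $h(s)$ be the average of $\EE(X_s^i-Z_s^i)^2$ over the colored particles. With $z=Q_s(\frac{k_j-U}n)$, the squared difference for $i$ after the collision is at most
\[
\cos^2\theta\,\big[(X^i-Z^i)^2+2(X^j-Z^j)^2+2(Z^j-z)^2\big].
\]
The average of $(Z^j-z)^2$ over $j$ and $U$ is the squared distance from the empirical measure of the blue $Z^j$ to $f_s$. Its expectation is $\eps_n(f_s)$. The same applies with the colors exchanged, so
\[
h'\le-\kappa h+2\lambda\big(-\tfrac12h+h+\eps_n(f_s)\big)\le\lambda h+2\lambda\eps_n(f_s),\qquad h(0)=0.
\]
By convexity, $\EE W_2^2(\bar\X_t,f_t)\le2h(t)+2\eps_n(f_t)+4E/N$. Gr\"onwall's lemma and Lemma \ref{lem:half} give the result.
\end{proof}

We now compare the collision graphs. Let $0<a\le1/100$. Let $G$ be the multigraph on $\{1,\dots,N\}$ in which each pair is joined by an independent Poisson number of edges with mean $p=a/(N-1)$. To define $G^b$, choose disjoint red and blue sets of size $n$ uniformly. Then join each red--blue pair by an independent Poisson number of edges with mean $a/n$. Let $G^\circ$ be the forest obtained from $G$ by erasing the edges of all components that are not trees, where a double edge counts as a cycle. Let $\ell(G)$ be the number of vertices in those components.

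\begin{lem}[comparison of collision graphs]\label{lem:graph}
There is a universal constant $C$ such that $\EE\ell(G)\le C$ and, for every function $\Psi$ from multigraphs to $[0,1]$,
\[
\EE\Psi(G^\circ)\le C\,\EE\Psi(G^b)+C/N.
\]
\end{lem}

\begin{proof}
We may assume that $N$ is large.

\emph{Step 1, counting.} Give a multigraph $H$ with edge multiplicities $m_e$ the weight $\omega(H)=\prod_ep^{m_e}/m_e!$, so that $\PP(G=H)=e^{-aN/2}\omega(H)$. The probability that given distinct connected multigraphs are all components of $G$ is at most the product of their weights.

For $2\le k\le N$, let $t_k$ and $u_k$ be the total weights of the trees and of the other connected multigraphs whose vertex set is a $k$-subset of $\{1,\dots,N\}$. Note that $Np\le2a\le1/50$. Cayley's formula gives
\[
t_k=\binom Nkk^{k-2}p^{k-1}\le\frac{eN(eNp)^{k-1}}{k^2}\le CNe^{-2k}.
\]
Any other connected multigraph is a spanning tree with at least one edge added, so
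\[
u_k\le t_k(e^{pk^2/2}-1)\le(eNp)^ke^{ak}\le e^{-2k}.
\]
Hence $\EE\ell(G)\le\sum_kku_k\le C$. Summing over the erased components, we get, for each forest $F$ with $|F|$ edges,
\begin{equation}\label{eq:forest}
\PP(G^\circ=F)\le e^{-aN/2}p^{|F|}\exp\Big(\sum_ku_k\Big)\le Ce^{-aN/2}p^{|F|}.
\end{equation}

\emph{Step 2, typical forests.} Call a forest \emph{good} if it has at least $N/2$ isolated vertices and the squared sizes of its other trees sum to at most $KN$. We claim that, for a universal $K$, the forest $G^\circ$ is good with probability at least $1-C/N$.

By Chebyshev's inequality, $G$ has more than $N/4$ edges with probability at most $C/N$. It has a tree component with more than $\sqrt N$ vertices with probability at most $CNe^{-2\sqrt N}$. Let $S$ be the sum of the squared sizes of its tree components with $2$ to $\sqrt N$ vertices. Expanding $e^{S/\sqrt N}$ as a product over the possible components gives
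\[
\EE e^{S/\sqrt N}\le\exp\Big(\sum_{2\le k\le\sqrt N}t_k(e^{k^2/\sqrt N}-1)\Big)\le\exp\Big(\sum_k\frac{t_kk^2e^k}{\sqrt N}\Big)\le e^{K_0\sqrt N}.
\]
So $\PP(S>(K_0+1)N)\le e^{-\sqrt N}$, and the claim holds with $K=K_0+1$.

\emph{Step 3, colorings.} Let $F$ be good. If $N$ is odd, the uncolored vertex of $G^b$ is isolated in $F$ with probability at least $1/2$; fix such a vertex and remove it. The forest on the remaining $2n$ vertices has $2^{2n-|F|}$ proper red--blue colorings. Let $\pi$ be the fraction of them with $n$ red vertices.

In a uniform proper coloring, the trees are colored independently. The excess of red over blue in the trees with at least two vertices has mean $0$ and variance at most $KN$. So its modulus is at most $\sqrt{2KN}$ with probability at least $1/2$. The isolated vertices add a sum of between $N/2-1$ and $N$ independent signs, and this sum has the same parity as the excess. By the de Moivre--Laplace theorem, it cancels any such excess with probability at least $c/\sqrt N$. Thus $\pi\ge c/\sqrt N$. Since $\binom{2n}n\le4^n/\sqrt n$ and $2n\le N$,
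\[
\PP(G^b=F)\ge\frac12\,\frac{2^{2n-|F|}\pi}{\binom{2n}n}\,e^{-an}\Big(\frac an\Big)^{|F|}\ge c\,e^{-aN/2}\Big(\frac aN\Big)^{|F|}.
\]
Finally, $(a/N)^{|F|}=(1-1/N)^{|F|}p^{|F|}\ge p^{|F|}/e$, because $|F|\le N-1$. With \eqref{eq:forest}, this shows $\PP(G^\circ=F)\le C\,\PP(G^b=F)$ for every good $F$. Step 2 completes the proof.
\end{proof}

\begin{lem}[upper bound]\label{lem:Xup}
If $\X_0\sim f_0^{\otimes N}$, then $\EE W_2^2(\bar\X_t,f_t)\le C\Err_N(t)$ for all $t\ge0$.
\end{lem}

\begin{proof}
First let $0<t\le\tau$ and $a=2\lambda t$. The collisions of $\X$ in $[0,t]$ form the multigraph $G$. Those of $\X^b$, with randomly chosen colors, form $G^b$. In both cases, given the multigraph, the edges carry independent uniform times and angles. So the function
\[
\Psi(H)=\EE[W_2^2(\bar\X_t,f_t)\mid G=H]
\]
also satisfies $\EE\Psi(G^b)=\EE W_2^2(\bar\X^b_t,f_t)$.

Given the collision times and pairs, every coordinate has second moment $E$ at all times. Indeed, a collision averages two second moments, and between collisions each of them solves $u'=\kappa(E-u)$. Thus $\Psi\le4E$. Moreover, the systems run on $G$ and on $G^\circ$ with the same marks differ in at most $\ell(G)$ coordinates, so $\Psi(G)\le2\Psi(G^\circ)+8E\ell(G)/N$. By Lemma \ref{lem:graph}, the bound of Lemma \ref{lem:bip} holds for $\X$ too.

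Now let $t>0$ be arbitrary, and put $d(s)=W_2(\Law(\X_s),f_s^{\otimes N})$. Compare $\X$ with a system restarted from $f_s^{\otimes N}$ at time $s$. By \eqref{eq:contr}, \eqref{eq:exch} and the short-time bound, for $s\le s'\le s+\tau$ we have
\[
d(s')\le e^{-\kappa(s'-s)/2}d(s)+C\,b(s,s')^{1/2},\qquad b(s,s')=\eps_N(f_{s'})+\int_s^{s'}\eps_N(f_u)\,du+\frac1N.
\]
Let $J=\lceil2t/\tau\rceil$, $s_0=0$ and $s_J=t$. For $1\le j<J$, choose $s_j\in[(j-1)\tau/2,j\tau/2]$ at which $\eps_N(f_s)$ is at most its average over this interval. Iteration and Cauchy--Schwarz give
\[
d(t)^2\le C\Big(\sum_{j=1}^Je^{-\kappa(t-s_j)/2}b(s_{j-1},s_j)^{1/2}\Big)^2\le C\sum_{j=1}^Je^{-\kappa(t-s_j)/2}b(s_{j-1},s_j)\le C\Err_N(t).
\]
We conclude with \eqref{eq:exch}.
\end{proof}

The lower bounds rest on a property of \eqref{eq:polar} shared by $\X$ and $\V$. The moduli of the velocities do not depend on the signs of $\cos\theta$, $\sin\theta$ and $w$ at the jumps. These signs are independent and fair, and each particle keeps the sign it received at its own last collision or replacement.

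\begin{lem}[lower bound]\label{lem:Xlow}
For each $t>0$ there is $c(t)>0$ such that $\EE W_2^2(\bar\X_t,f)\ge c(t)\eps_N(f)$ for every $f$ and every law of $\X_0$. If $\X_0$ has i.i.d.\ coordinates, this holds for all $t\in[0,\tau]$ with a constant independent of $t$.
\end{lem}

\begin{proof}
Call a particle \emph{isolated} if it has no collision in $[0,t]$. Let $\mathcal G$ be generated by the collision times and pairs, the values $|\cos\theta|$, and, for the non-isolated particles, the initial velocities, thermostat times and values $|w|$. Given $\mathcal G$, the non-isolated $X_t^i$ have fixed moduli and independent fair signs. Each isolated particle has been thermostated with probability $1-e^{-\mu t}$, independently of the others.

Given $\mathcal G$ and $\X_0$, the coordinates of $\X_t$ are therefore independent. Each has any prescribed strict sign with probability at most $1-\delta$, where $\delta=(1-e^{-\mu t})/2$. So \eqref{eq:nondeg} holds conditionally, and Lemma \ref{lem:indep} gives the first claim.

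For the second claim, the case $t=0$ is Lemma \ref{lem:indep} with $\delta=1/2$. For $0<t\le\tau$, condition on $\mathcal G$ only. The coordinates are again independent, and the $M$ isolated ones have a common law. By Markov's inequality, $N-M\le4\lambda tN\le N/2$ with probability at least $1/2$. We check \eqref{eq:nondeg} on this event for $x\ge0$; the case $x<0$ is symmetric. Non-isolated particles have $p_i(x)\le1/2$. Isolated ones have a common value $p\le1-ct$. If $p\le1/2$, then \eqref{eq:nondeg} holds with $\delta=1/2$. If $p>1/2$, then
\[
N-k(x)\le M(1-p)+4\lambda tN\le CMp(1-p).
\]
So Lemma \ref{lem:indep} applies with $\delta$ independent of $t$.
\end{proof}

\subsection{The two rescalings}
We now drive $\V$ and $\X$ with the same collisions, angles and thermostat samples, and assume $\EE\|\X_0\|^2=E$. Let
\[
h(t)=\EE\|\V_t-\X_t\|^2,\qquad m(t)=\frac1{N^2}\sum_i\EE|V_t^i|^{p},
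\]
where $p=4$ for the exact system and $p=2$ for the averaged one. In both cases $m\ge c/N$.

\begin{lem}[comparison of the rescalings]\label{lem:resc}
For both systems, $h'\le C(h+m)$. If $\X_0\sim f_0^{\otimes N}$, then
\[
h(t)\le Ce^{-\kappa t}h(0)+C\Err_N(t)\qquad\forall t\ge0.
\]
\end{lem}

\begin{proof}
For $y<1$, let $\varrho(y)=(1-y)^{-1/2}-1-y/2$. By convexity and Taylor's formula,
\begin{equation}\label{eq:taylor}
0\le\varrho(y)\le Cy^2\big(1+(1-y)^{-1/2}\big).
\end{equation}

\emph{Step 1, the averaged system.} Let $H=\frac1N\sum_i\EE V^iX^i$, so that $h=2(E-H)$ and $|H|\le E$. By Cauchy--Schwarz, collisions do not decrease $\sum_iV^iX^i$. Hence
\[
H'\ge AH+\mu\int\big[\beta_N(w)\big((N-1)H+w^2\big)-NH\big]\gamma(dw).
\]
Apply \eqref{eq:taylor} with $y=(E-w^2)/(NE)\le1/3$. It gives $\int\beta_N\,d\gamma=1+\frac{E-T}{2NE}+O(N^{-2})$ and $\int\beta_Nw^2d\gamma=T+O(N^{-1})$. Thus $h'\le-\kappa h+C/N$, which proves both claims.

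\emph{Step 2, the generator of the exact system.} Put
\[
\Xi=\frac1N\sum_i(|V^i|-|X^i|)^2,\qquad\Lambda=\frac1{N^2}\sum_i(V^i)^4,\qquad g=\EE\,\Xi,\qquad u=\frac1N\sum_i\EE(V^iX^i)_-.
\]
Then $h=g+4u$, $m=\EE\Lambda$ and $E^2/N\le\Lambda\le E^2$. Let $\phi(v,x)$ be either $|vx|$ or the negative part $(vx)_-$, and let $\Phi=\frac1N\sum_i\phi(V^i,X^i)$. When particle $i$ is thermostated, $\Phi$ becomes $\alpha_i\Phi_i$, where
\[
\alpha_i=(1-y_i)^{-1/2},\qquad y_i=\frac{(V^i)^2-w^2}{NE},\qquad\Phi_i=\Phi+\frac{\phi(w,w)-\phi(V^i,X^i)}N\ge0.
\]
Write $\alpha_i\Phi_i-\Phi=(\Phi_i-\Phi)+\frac{y_i}2\Phi+\frac{y_i}2(\Phi_i-\Phi)+\varrho(y_i)\Phi_i$. Since $\|\V\|^2=E$, we have $\frac\mu2\sum_i\int y_i\,d\gamma=A$. So the thermostat and the drift of $\X$ together change $\Phi$ at the mean rate
\begin{equation}\label{eq:gen}
-\kappa\Phi+\mu\int\phi(w,w)\gamma(dw)+\mu(R_1+R_2),
\end{equation}
where
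\[
R_1=\sum_i\int\frac{y_i}2(\Phi_i-\Phi)\,d\gamma,\qquad R_2=\sum_i\int\varrho(y_i)\Phi_i\,d\gamma\ge0.
\]
Expanding $R_1$ gives
\begin{equation}\label{eq:R1}
\EE|R_1|\le\frac CN+\frac C{N^2}\sum_i\EE|V^i|^3|X^i|.
\end{equation}
For $0\le v\le\sqrt{NE}$, $x\ge0$ and $0<\eta\le1/2$, we have
\begin{equation}\label{eq:cubic}
\frac{v^3x}N\le C\Big(\frac{v^4}N+(v-x)^2\Big)\qquad\text{and}\qquad\frac{v^3x}N\le4E\eta(v-x)^2+C\eta^{-3}\psi(x).
\end{equation}
For the first bound, use $x\le v+|v-x|$ and $v^3/N\le\sqrt E\,v^2/\sqrt N$. For the second, if $x\le\eta v$, the left side is at most $E\eta v^2\le4E\eta(v-x)^2$. Otherwise it is at most $\min\{\eta^{-3}x^4/N,\,Ex^2/\eta\}$. The first bound gives $\EE|R_1|\le C(m+g)$.

To bound $R_2$, note that $\V$ is still on the sphere after the jump. So $\alpha_i\Phi_i\le\sqrt E(\|\X\|+|w|)$ by Cauchy--Schwarz. Also $\alpha_i^{-1}\le1+|w|/\sqrt E$. With \eqref{eq:taylor} and $\|\X\|\le\sqrt E+\sqrt\Xi$, we obtain
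\[
R_2\le C\sum_i\int y_i^2(1+|w|)(\|\X\|+|w|)\,d\gamma\le C(1+\sqrt\Xi)\Lambda\le C(\Lambda+\Xi).
\]

\emph{Step 3, moduli and signs.} Take $\phi=|vx|$. Then $g=2(E-\EE\Phi)$, and collisions do not decrease $\Phi$. The term $R_2\ge0$ in \eqref{eq:gen} can be dropped, and so
\begin{equation}\label{eq:g}
g'\le-\kappa g+2\mu\,\EE|R_1|.
\end{equation}
Take $\phi=(vx)_-$. Then $\phi(w,w)=0$, and a collision sets the terms of both colliding particles to zero. So
\begin{equation}\label{eq:u}
u'\le-(\kappa+2\lambda)u+C(m+g).
\end{equation}
Together these give $h'\le C(h+m)$.

\emph{Step 4, conclusion.} Let $\X_0\sim f_0^{\otimes N}$. By \eqref{eq:psi} and Lemmas \ref{lem:energy} and \ref{lem:Xup},
\[
\EE\int\psi\,d\bar\X_s\le2\int\psi\,df_s+8\,\EE W_2^2(\bar\X_s,f_s)\le C\Err_N(s).
\]
Insert \eqref{eq:R1} and the second bound of \eqref{eq:cubic} into \eqref{eq:g}. For every $\eta\in(0,1/2]$ this gives
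\[
g'(s)\le-(\kappa-C\eta)g(s)+C\eta^{-3}\Err_N(s).
\]
Fix $t$ and choose $\eta=\frac12e^{-\kappa(t-s)/12}$, whose integral over $s\in[0,t]$ is at most $6/\kappa$. By Gr\"onwall's lemma and Fubini's theorem,
\[
g(t)\le Ce^{-\kappa t}g(0)+C\int_0^te^{-3\kappa(t-s)/4}\Err_N(s)\,ds\le Ce^{-\kappa t}g(0)+C\Err_N(t).
\]
Since $v^4/N\le C\psi(v)$ for $v^2\le NE$, inequality \eqref{eq:psi} also gives $m\le C(g+\Err_N)$. Integrating \eqref{eq:u}, we find $u(t)\le Ce^{-\kappa t}h(0)+C\Err_N(t)$.
\end{proof}

For the lower bounds, we need to control $m$ by the error of the particle system itself.

\begin{lem}\label{lem:fluct}
For $0\le s\le t$, we have $\int_s^tm(u)\,du\le Ce^{C(t-s)}\Delta_N(t)$ and $m(t)\ge e^{-Ct}m(0)$.
\end{lem}

\begin{proof}
Let $S_u$ be the set of particles that collide during $[s,u]$, and let $b(u)=N^{-2}\,\EE\sum_{i\in S_u}|V_u^i|^p$. Each particle loses its term in this sum at rate at most $D$. At a collision, particle $i$ receives a new term with mean at least $c_p|V^i|^p$. A rescaling multiplies the terms of the particles that are not replaced by at least $1-pw^2/(2NE)$, by convexity. Rescalings occur at rate $\mu N$. Therefore
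\[
b'\ge-Cb+2\lambda c_pm,\qquad\text{and likewise}\qquad m'\ge-Cm.
\]
It remains to show $b(t)\le C\Delta_N(t)$. Let $\zeta(v)=v|v|$ if $p=4$, and $\zeta(v)=v$ if $p=2$. In both cases $|\int\zeta\,d(\bar\V_t-f_t)|\le CW_2(\bar\V_t,f_t)$. For $p=4$ this follows from Cauchy--Schwarz, because both measures have second moment $E$. Condition on $S_t$, on all moduli, and on the signs outside $S_t$. The remaining signs are independent and fair. So the conditional variance of $\int\zeta\,d\bar\V_t$ is $N^{-2}\sum_{i\in S_t}|V_t^i|^p$, and its mean $b(t)$ is at most $C\Delta_N(t)$.
\end{proof}

\subsection{Proofs of the main results}
We can now assemble the estimates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), couple $\X_0\sim f_0^{\otimes N}$ optimally with $\V_0$, so that $h(0)=d_N$. Then $\Delta_N(t)\le2h(t)+2\EE W_2^2(\bar\X_t,f_t)$, and Lemmas \ref{lem:Xup} and \ref{lem:resc} apply. The bound for $f_t^N$ follows from \eqref{eq:exch}.

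For (ii), start $\X$ at time $s=t-t_*$ from $\X_s=\V_s$. By Lemmas \ref{lem:resc} and \ref{lem:fluct}, $h(t)\le C\int_s^tm\le C\Delta_N(t)$, with constants depending on $t_*$. Lemma \ref{lem:Xlow} then gives
\[
c(t_*)\eps_N(f_t)\le\EE W_2^2(\bar\X_t,f_t)\le2\Delta_N(t)+2h(t)\le C\Delta_N(t).
\]

For (iii), standard data satisfy $d_N\le\eps_N(f_0)$ by Lemma \ref{lem:energy}. Comparing means shows that $\sup_t\eps_N(f_t)\ge\eps_N(f_\infty)\ge E/N$. So (i) gives the upper bound.

By (ii), the lower bound is only needed for $t\le\tau$. With the coupling used for (i), Lemmas \ref{lem:Xlow}, \ref{lem:resc} and \ref{lem:fluct} give
\[
c\,\eps_N(f_t)\le\Delta_N(t)+h(t)\le\Delta_N(t)+Cd_N+C\Delta_N(\tau).
\]
For the averaged system $d_N=0$. For the exact system, Lemma \ref{lem:energy}, inequality \eqref{eq:psi} and Lemma \ref{lem:fluct} give
\[
d_N\le C\int\psi\,df_0\le C\big(m(0)+\Delta_N(0)\big)\le C\big(\Delta_N(\tau)+\Delta_N(0)\big).
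\]
This proves the lower bound. Finally, the set $\{f_t:0\le t\le\infty\}$ is compact for $W_2$, and $\eps_N\to0$ at each of its points. By \eqref{eq:lip}, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rates} and \ref{thm:eq}]
Since $s^{-(1-2/r)}$ is integrable at $0$, both bounds of Lemma \ref{lem:epst} hold for $\Err_N(t)$ as well. Theorem \ref{thm:rates} follows from Theorem \ref{thm:main}(i). Theorem \ref{thm:eq} follows from Theorem \ref{thm:main}(i)--(ii), the convergence $\eps_N(f_t)\to\eps_N(f_\infty)$, and Lemma \ref{lem:epsinf}. For stationary laws, take $f_0=f_\infty$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The powers of $N$ in Theorem \ref{thm:rates} cannot be improved. For $f_0=\frac12(\delta_{-\sqrt E}+\delta_{\sqrt E})$, the error $\eps_N(f_0)$ has order $N^{-1/2}$, and Theorem \ref{thm:main}(iii) applies. Next, let $f_0$ be carried by $[0,\infty)$, with a moment of order $r$ and none of higher order. Then $f_t$ has no higher moment on $[0,\infty)$ either, because it dominates $e^{-Dt}$ times a dilation of $f_0$. Suppose that $\Delta_N(t)=O(N^{-(1-2/r')})$ for some $t>0$ and $r'>r$. Using Theorem \ref{thm:main}(ii) and summing the quantile increments in \eqref{eq:quant} over dyadic $N$, we get $q(u)=O(u^{-1/r'})$ for $f_t$. This is a contradiction.
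\end{rmk}

\begin{rmk}
The integral in $\Err_N(t)$ cannot be removed from Theorem \ref{thm:main}(i). Take the averaged system with standard data and $f_0=(1-N^{-2})\delta_0+N^{-2}\delta_{N\sqrt E}$. With probability at least $1/2$ we have $\V_0=0$. On this event the mean energy is $E(1-e^{-\kappa_Nt})$, where $\kappa_N=\frac\mu E\int\beta_N^2w^2d\gamma\le2\kappa$; see the proof of \cite[Lemma 16]{ct}. Comparing second moments gives $\Delta_N(t)\ge\frac E8e^{-4\kappa t}$. On the other hand, the fourth moment of $f_t$ solves $M'=-\chi(4)M+\frac32\lambda E^2+3\mu T^2$ with $M(0)=N^2E^2$. Let $\lambda$ be so large that $\chi(4)>16\kappa$, and let $t=2\log N/\chi(4)$. Then $M(t)\le C$, so $\eps_N(f_t)\le CN^{-1/2}(\log N)^{1/2}$ by \eqref{eq:general}. This is of smaller order than $\Delta_N(t)$.
\end{rmk}

\section*{Conclusion}
For both rescalings, and for every initial law of energy $E$, the uniform-in-time error of the particle system with standard data has the same order as that of independent samples. This gives the optimal form of \eqref{eq:old} and answers the question in \cite{ct} about $\alpha_N$. In equilibrium, the error is set by the power tail of $f_\infty$ when $E>T$, and has the Gaussian order when $E\le T$.

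For $W_2(f_t^N,f_t^{\otimes N})$ we have proved only an upper bound, and its exact order may be smaller. We have not treated the weak thermostat of \cite{blv}. The question in \cite{ct} of a spectral gap uniform in $N$ also remains open.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:half}}
We adapt the argument of \cite[Lemma 2.7]{gho}. Let $n=\lfloor N/2\rfloor$ and $\vartheta=1-n/N\le2/3$. For a law $\nu$, put $\nu_k=(1-\vartheta^k)\nu+\vartheta^kf$. Then $\nu_{k+1}=(1-\vartheta^k)\nu+\vartheta^k\nu_1$, so $W_2(\nu_k,\nu_{k+1})\le\vartheta^{k/2}W_2(f,\nu_1)$ by convexity. Summing over $k\ge0$ gives $W_2(f,\nu)\le6W_2(f,\nu_1)$.

Take for $\nu$ the empirical measure of the first $n$ coordinates of $\Y\sim f^{\otimes N}$. Then $\nu_1$ is the conditional mean of $\bar\Y$ given these coordinates. By convexity again, $\EE W_2^2(f,\nu_1)\le\eps_N(f)$.\qed

\subsection{Proof of Lemma \ref{lem:energy}}
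The triangle inequality with $\delta_0$ gives $|\|\Y\|-\sqrt E|\le W_2(\bar\Y,f)$, which is the bound by $\eps_N(f)$. Let $\xi_i=(Y^i)^2$ and $Q=\frac1N\sum_i\xi_i$. Split $Q=Q_1+Q_2$ according to whether $\xi_i\le N$ or $\xi_i>N$. Then
\[
(\sqrt Q-\sqrt E)^2\le\min\{|Q-E|,(Q-E)^2/E\}\le\frac4E(Q_1-\EE Q_1)^2+2|Q_2-\EE Q_2|.
\]
The right side has mean at most $C\int\psi\,df$.

For the lower bound, let primes denote an independent copy, and set $0/0=0$. Exchanging $\xi_i$ and $\xi_i'$ preserves $Q+Q'$, so the cross terms below vanish:
\[
\EE(\sqrt Q-\sqrt E)^2\ge\frac12\EE(\sqrt Q-\sqrt{Q'})^2\ge\frac14\EE\frac{(Q-Q')^2}{Q+Q'}=\frac14\EE\frac{(\xi_1-\xi_1')^2}{\sum_j(\xi_j+\xi_j')}\ge\frac14\EE\frac{(\xi_1-\xi_1')^2}{\xi_1+\xi_1'+2(N-1)E}.
\]
The last step is Jensen's inequality. Restrict to $\xi_1\ge4E$ and $\xi_1'\le2E$; the latter event has probability at least $1/2$. This leaves at least
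\[
\frac1{32}\EE\Big[\frac{\xi_1^2}{\xi_1+2NE};\,\xi_1\ge4E\Big]\ge c\int\psi\,df-\frac CN,
\]
as required.\qed

\subsection{Proof of Lemma \ref{lem:indep}}
Here constants depend only on $\delta$. By convexity, $W_2^2(\nu,f)\le\EE W_2^2(\bar\Y,f)$, and hence $\EE W_2^2(\bar\Y,\nu)\le4\EE W_2^2(\bar\Y,f)$. By \eqref{eq:lip}, it is therefore enough to treat $f=\nu$. After a translation, $0$ is a median of $\nu$.

Let $K(x)=\#\{i:Y^i>x\}$. For $x\ge0$, its variance $\sigma^2$ lies in $[\delta k(x),k(x)]$, and its fourth central moment is at most $3\sigma^4+\sigma^2$. By H\"older's inequality,
\[
\EE(K(x)-k(x))_+=\frac12\EE|K(x)-k(x)|\ge\frac{\sigma^2}{2\sqrt{1+3\sigma^2}}\ge\frac\delta4\min\{k(x),\sqrt{k(x)}\}.
\]
Apply the identity $(b-a)_+^2=2\iint\mathbf 1_{\{a\le x<y<b\}}dx\,dy$ to the quantile functions of $\nu$ and $\bar\Y$. It gives
\begin{equation}\label{eq:layer}
NW_2^2(\bar\Y,\nu)\ge2\iint_{0<x<y}(K(y)-k(x))_+\,dx\,dy.
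\end{equation}
The last two displays prove \eqref{eq:double}.

Let $q(s)=\inf\{x\ge0:k(x)\le s\}$, which vanishes for $s\ge N/2$. For $U$ uniform on $(0,1)$, the law $\nu^+$ of $q(NU)$ is the image of $\nu$ under $x\mapsto x_+$. With $\eta=\delta/48$, define for $j\ge0$
\[
s_j=(\tfrac12+\eta j)^2,\qquad x_j=q(s_j),\qquad l_j=x_j-x_{j+1}.
\]
Then $2\eta\sqrt{s_j}\le s_{j+1}-s_j\le3\eta\sqrt{s_j}$. If $x_{j+1}<x<y<x_j$, then $s_j<k(y)\le k(x)\le s_{j+1}$, and so
\[
\EE(K(y)-k(x))_+\ge(\delta/8-3\eta)\sqrt{s_j}=\delta\sqrt{s_j}/16.
\]
If $x_0<x<y$, then $k(x)\le1/4$, and $\EE(K(y)-k(x))_+\ge k(y)/2$ because $K(y)$ is an integer. Thus \eqref{eq:layer} yields
\[
N\,\EE W_2^2(\bar\Y,\nu)\ge c\,\Sigma,\qquad\Sigma:=\sum_{j\ge0}\sqrt{s_j}\,l_j^2+\int_0^{1/4}(q(s)-x_0)^2ds.
\]

Let $\tilde q$ equal $x_0$ on $[0,1/4]$ and interpolate linearly between the points $(s_j,x_j)$. Let $\tilde\nu$ be the law of $\tilde q(NU)$. Since $|q-\tilde q|\le l_j$ on $[s_j,s_{j+1}]$, we have $W_2^2(\nu^+,\tilde\nu)\le C\Sigma/N$. On $(x_{j+1},x_j)$, the law $\tilde\nu$ has density $(s_{j+1}-s_j)/(Nl_j)$ and upper tail at most $s_{j+1}/N$. Hence
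\[
J_2(\tilde\nu)\le\sum_j\frac{s_{j+1}l_j^2}{s_{j+1}-s_j}\le C\Sigma.
\]
By \eqref{eq:lip} and \eqref{eq:BL}, $\eps_N(\nu^+)\le C\Sigma/N\le C\,\EE W_2^2(\bar\Y,\nu)$. By reflection, the same holds for the image $\nu^-$ of $\nu$ under $x\mapsto x_-$. Splitting quantile functions into positive and negative parts gives $\eps_N(\nu)\le2\eps_N(\nu^+)+2\eps_N(\nu^-)$, which completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{bl} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261, no. 1259, 2019.
\bibitem{blv} F. Bonetto, M. Loss, and R. Vaidyanathan. The Kac model coupled to a thermostat. \emph{J. Stat. Phys.} 156, 2014.
\bibitem{cortez} R. Cortez. Uniform propagation of chaos for Kac's 1D particle system. \emph{J. Stat. Phys.} 165, 2016.
\bibitem{cf} R. Cortez and J. Fontbona. Quantitative propagation of chaos for generalized Kac particle systems. \emph{Ann. Appl. Probab.} 26, 2016.
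\bibitem{ct0} R. Cortez and H. Tossounian. Uniform propagation of chaos for the thermostated Kac model. arXiv:2001.08262.
\bibitem{ct} R. Cortez and H. Tossounian. On a thermostated Kac model with rescaling. arXiv:2007.03126.
\bibitem{ct2} R. Cortez and H. Tossounian. Chaos for rescaled measures on Kac's sphere. arXiv:2204.05406.
\bibitem{fg} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{gho} M. Goldman, M. Huesmann, and F. Otto. Quantitative linearization results for the Monge--Amp\`ere equation. arXiv:1905.09678.
\bibitem{hauray} M. Hauray. Uniform contractivity in Wasserstein metric for the original 1D Kac's model. \emph{J. Stat. Phys.} 162, 2016.
\bibitem{hm} M. Hauray and S. Mischler. On Kac's chaos and related problems. \emph{J. Funct. Anal.} 266, 2014.
\bibitem{jo} P. R. Jelenkovi\'c and M. Olvera-Cravioto. Implicit renewal theory and power tails on trees. arXiv:1006.3295.
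\bibitem{kac} M. Kac. Foundations of kinetic theory. In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. III, 1956.
\bibitem{korevaar} J. Korevaar. \emph{Tauberian Theory: A Century of Developments}. Springer, 2004.
\bibitem{liu} C. Liu. Fourier method for pointwise propagation of chaos in stochastic systems. arXiv:2612.33622.
\bibitem{mckean} H. P. McKean. Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. \emph{Arch. Rational Mech. Anal.} 21, 1966.
\bibitem{mns} E. Mossel, J. Neeman, and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162, 2015.
\end{thebibliography}

\end{document}
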